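\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,bm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\DoI}{\mathsf{DoI}}
\newcommand{\PoS}{\mathsf{PoS}}

\title{Tolerance and Stability in Single-Peaked Swap Schelling Games: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Single-Peaked Swap Schelling Game, agents of two colors trade places on a graph, and each would like a $\Lambda$-fraction of her neighborhood to share her color. Bilò, Bilò, Lenzner and Molitor showed that on almost regular graphs, improving swaps always lead to an equilibrium if $\Lambda\le 1/2$, while equilibria can fail to exist if $\Lambda>1/2$. We give a short proof of this theorem. Their classification of swaps by the agents' positions relative to the peak is replaced by one fact: in every profitable swap, some agent lowers her fraction of same-color neighbors. We also prove their $O(1/\Lambda)$ bound on the Price of Stability by a single exchange argument. It gives the stronger bound $3$ whenever the graph is regular or $\Lambda\ge 1/(\delta+1)$, where $\delta$ is the minimum degree.
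\end{abstract}

\section{Introduction}

\citet{Sch71} explained how a city can become segregated even though its residents have only mild preferences about their neighbors. Game-theoretic versions of his model place selfish agents on the nodes of a graph and ask whether stable placements exist and how good they are. In most versions, an agent is never hurt by having more neighbors of her own type.

Prompted by survey evidence that many people like mixed neighborhoods, \citet{BBLM22} studied agents whose utility peaks at some fraction $\Lambda$ of same-type neighbors. Their main result is that $\Lambda=1/2$ is the threshold for guaranteed stability on almost regular graphs. Their most involved result bounds the Price of Stability on these graphs. This paper gives short, self-contained proofs of both.

\paragraph{Model}
We use the model of \citet{BBLM22}. Let $G=(V,E)$ be a connected graph with $n$ nodes and $m$ edges. We write $\delta(v)$ for the degree of $v$, $\delta$ and $\Delta$ for the minimum and maximum degree, and $\alpha(G)$ for the independence number. The graph is \emph{almost regular} if $\Delta-\delta\le1$. For $S\subseteq V$, the set $N[S]$ consists of $S$ and all its neighbors, and $N[v]=N[\{v\}]$.

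A \emph{game} $(G,b,\Lambda)$ has $b$ blue and $n-b$ red agents, where $1\le b\le n/2$. A \emph{strategy profile} $\bm\sigma$ is a bijection from agents to nodes. If agent $i$ occupies node $u$ and has $s_i$ neighbors of her own color and $o_i$ of the other color, then her \emph{fraction} is
\[
f_i=\frac{s_i+1}{\delta(u)+1}=1-\frac{o_i}{\delta(u)+1}.
\]
Her utility is $p(f_i)$, where $p$ is any function on $[0,1]$ with peak $\Lambda\in(0,1)$ in the following sense:
\begin{itemize}
\item[(i)] $p$ increases strictly on $[0,\Lambda]$, from $p(0)=0$ to $p(\Lambda)=1$;
\item[(ii)] $p(x)=p\bigl(\frac{\Lambda(1-x)}{1-\Lambda}\bigr)$ for $x\in[\Lambda,1]$.
\end{itemize}
Thus $p$ decreases strictly on $[\Lambda,1]$. An agent with $f_i=1$ is \emph{segregated} and has utility $0$.

In a \emph{swap}, two agents $i$ and $j$ exchange nodes, which gives the profile $\bm\sigma_{ij}$. The swap is \emph{profitable} if both strictly gain. Two agents of the same color would merely exchange utilities, so a profitable swap involves both colors. A profile without profitable swaps is a \emph{swap equilibrium} (SE). Let $\Phi(\bm\sigma)$ be the number of monochromatic edges.

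The \emph{degree of integration} $\DoI(\bm\sigma)$ is the number of agents who are not segregated, and $\bm\sigma^*$ is a profile that maximizes it. The \emph{Price of Stability} $\PoS(G,b,\Lambda)$ is $\DoI(\bm\sigma^*)$ divided by the largest $\DoI$ of a SE.

\paragraph{Related Work}
Swap Schelling Games with monotone utilities go back to \citet{CLM18}, and the degree of integration is due to \citet{A21}. For monotone utilities, $\Phi$ was used as a potential on regular graphs by \citet{E19} and on almost regular graphs by \citet{BBLM20}. Lemma~2.2 in the arXiv version of the latter paper relates the change of $\Phi$ to the degree difference of the two nodes. Our Lemma~\ref{lem:drop} is a single-peaked analogue of it.

The closest work is \citet{BBLM22}, whose proofs are the only earlier ones we know for the theorems treated here. We assume none of its results, but we reuse several of its ideas: the potential $\Phi$, the swap identity~\eqref{eq:frac}, equilibria on independent sets, the ring in Theorem~\ref{thm:ring}, and the arguments for Theorem~\ref{thm:bip} and Lemma~\ref{lem:min}.

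\citet{F23} study single-peaked agents who jump to empty nodes, and they also use independent sets to bound the Price of Stability. \citet{Al26} simplify existence proofs for related games with unilateral moves, using a potential that does not cover single-peaked preferences. The exchange step in our Lemma~\ref{lem:cover} adapts the classical interchange heuristic for coverage problems \citep{NWF78}.

\paragraph{Our Contribution}
Table~\ref{tab} lists the results. The original proof of the convergence theorem takes four lemmas to show that both swapping agents lie above the peak, and the last of them needs an integrality argument with two subcases. Our proof never has to locate the two agents relative to the peak. We show that one of them must lower her fraction. On any graph, this forces the agent who leaves the node of larger degree to lose a same-color neighbor, and the decrease of $\Phi$ follows.

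The original bound on the Price of Stability uses a hierarchy of \textsc{$k$-Max-Cut} partitions and a lemma on balanced cuts. We instead put the blue agents on an independent set with a largest neighborhood. This improves $O(1/\Lambda)$ to $3$ for all $\Lambda\in[\frac1{\delta+1},\frac12]$.

The remaining statements already had short proofs. We include them so that the threshold and the constant bounds on the Price of Stability are proved in full.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
graphs & result & Bilò et al. & here\\
\midrule
almost regular & convergence in $m$ swaps, $\Lambda\le 1/2$ & Thm.~1 & Thm.~\ref{thm:main}\\
ring & no SE, $\Lambda>1/2$ & Thm.~2 & Thm.~\ref{thm:ring}\\
arbitrary & SE on independent sets & Thm.~4 & Thm.~\ref{thm:ind}\\
bipartite & $\PoS\le2$, $\Lambda=1/2$ & Thm.~10 & Thm.~\ref{thm:bip}\\
almost regular & $\PoS=O(1/\Lambda)$, $\Lambda\le1/2$ & Thm.~14, Cor.~3 & Thm.~\ref{thm:pos}\\
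almost regular & $\PoS\le3$, $\frac1{\delta+1}\le\Lambda\le1/2$ & -- & Thm.~\ref{thm:pos}\\
\bottomrule
\end{tabular}
\caption{Overview. The third column uses the numbering of the arXiv version of \citet{BBLM22}.}\label{tab}
\end{table}

\section{Preliminaries}

We first record what a swap does. Throughout, $i$ and $j$ are agents of different colors, occupying nodes $u$ and $v$ in $\bm\sigma$. A prime marks a value after their swap. Let $a=1$ if $u$ and $v$ are adjacent and $a=0$ otherwise, and let $t=\delta(u)-\delta(v)$.

At $v$, the same-color neighbors of $i$ are the former other-color neighbors of $j$, apart from $i$ herself. Hence $s_i'=o_j-a$. The reverse swap gives $s_i=o_j'-a$, so
\begin{equation}\label{eq:g}
g:=s_i-s_i'=o_j'-o_j.
\end{equation}
In terms of fractions, $s_i'=o_j-a$ and its counterpart $s_j'=o_i-a$ read
\begin{equation}\label{eq:frac}
f_i'+f_j=1+\frac{1-a}{\delta(v)+1},\qquad f_j'+f_i=1+\frac{1-a}{\delta(u)+1}.
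\end{equation}
Only edges at $u$ or $v$ are affected by the swap, and an edge between $u$ and $v$ stays bichromatic. Since $s_j=\delta(v)-o_j$ and $s_j'=\delta(u)-o_j'$, we get
\begin{equation}\label{eq:phi}
\Phi(\bm\sigma)-\Phi(\bm\sigma_{ij})=(s_i-s_i')+(s_j-s_j')=2g-t.
\end{equation}

The convergence proof needs just one property of the utility function.

\begin{observation}\label{obs}
If $\Lambda\le1/2$ and $x,y\in[0,1]$ satisfy $1-y\le x\le y$, then $p(y)\le p(x)$.
\end{observation}
\begin{proof}
We have $y\ge1/2\ge\Lambda$. If $x\ge\Lambda$, the claim holds because $p$ decreases on $[\Lambda,1]$. Otherwise $\frac{\Lambda(1-y)}{1-\Lambda}\le1-y\le x<\Lambda$, and it follows from (i) and~(ii).
\end{proof}

\begin{lemma}\label{lem:lower}
For $\Lambda\le1/2$, every profitable swap strictly lowers the fraction of at least one of the two agents.
\end{lemma}
\begin{proof}
By \eqref{eq:frac}, $(f_i+f_i')+(f_j+f_j')\ge2$. So without loss of generality $f_i+f_i'\ge1$. If $f_i'\ge f_i$, then $1-f_i'\le f_i\le f_i'$, and $i$ does not gain by Observation~\ref{obs}.
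\end{proof}

\begin{lemma}\label{lem:drop}
For $\Lambda\le1/2$ and any graph, a profitable swap between nodes whose degrees differ by $t\ge0$ lowers $\Phi$ by at least $2-t$.
\end{lemma}
\begin{proof}
Name the agents so that $\delta(u)\ge\delta(v)$. By \eqref{eq:phi}, it suffices to show $g\ge1$. If $g\le0$, then $s_i'\ge s_i$ and $o_j'\le o_j$ by \eqref{eq:g}, so
\[
f_i'=\frac{s_i'+1}{\delta(v)+1}\ge\frac{s_i+1}{\delta(u)+1}=f_i
\quad\text{and}\quad
f_j'=1-\frac{o_j'}{\delta(u)+1}\ge1-\frac{o_j}{\delta(v)+1}=f_j.
\]
This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\section{Existence of Equilibria}

The convergence theorem is now immediate.

\begin{theorem}\label{thm:main}
Let $G$ be almost regular and $\Lambda\le1/2$. From any strategy profile, every sequence of profitable swaps reaches a SE after at most $m$ swaps.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:drop}, each profitable swap lowers $\Phi$ by at least $1$, and $0\le\Phi\le m$.
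\end{proof}

The example of \citet{BBLM22} shows that the bound on $\Lambda$ cannot be relaxed, even on a graph that is both regular and bipartite.

\begin{theorem}\label{thm:ring}
For every $\Lambda>1/2$, the game with $b=3$ on the ring with six nodes has no SE.
\end{theorem}
\begin{proof}
We have $0<p(1/3)<p(2/3)$. This follows from (i) if $\Lambda\ge2/3$, and otherwise from (i), (ii) and $\frac13<\frac{\Lambda}{3(1-\Lambda)}\le\Lambda$.

Up to rotation and reflection, the colorings are BBBRRR, BBRBRR and BRBRBR. In the first, swapping the second and fifth agents takes both from fraction $1$ to $1/3$. In the other two, swapping the third and fourth agents takes both from $1/3$ to $2/3$. All these swaps are profitable.
\end{proof}

Lemma~\ref{lem:lower} also gives the equilibria on independent sets.

\begin{theorem}\label{thm:ind}
Let $\Lambda\le1/2$, and suppose that $\Lambda\ge\frac1{\delta+1}$ or that $G$ is regular. If one color occupies an independent set in $\bm\sigma$, then $\bm\sigma$ is a SE.
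\end{theorem}
\begin{proof}
Suppose that an agent $i$ of this color swaps profitably with $j$. As $s_i=0$, we have $o_j'=a$. Agent $j$ cannot gain by becoming segregated, so $a=1$. Then \eqref{eq:frac} gives $f_i'-f_i=f_j'-f_j$, and by Lemma~\ref{lem:lower} both fractions fall. But $f_i=\frac1{\delta(u)+1}$. If $\Lambda\ge\frac1{\delta+1}$, then $f_i\le\Lambda$ and a fall hurts $i$. If $G$ is regular, no smaller fraction exists.
\end{proof}

Since $\delta\ge1$, and one side of a bipartite graph has at least $b$ nodes, we obtain the following.

\begin{corollary}
For $\Lambda=1/2$, every game on a bipartite graph has a SE, and one can be found in linear time.
\end{corollary}

\section{Price of Stability}

Let $C$ be the set of nodes of one color in $\bm\sigma$. Every agent outside $N[C]$ is segregated. If $C$ is independent, then no agent in $N[C]$ is, because $G$ has no isolated nodes. Hence
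\begin{equation}\label{eq:doi}
\DoI(\bm\sigma)\le|N[C]|,\quad\text{with equality if $C$ is independent.}
\end{equation}
Applying this to the blue nodes of $\bm\sigma^*$ gives
\begin{equation}\label{eq:opt}
\DoI(\bm\sigma^*)\le\min\{n,(\Delta+1)b\}.
\end{equation}

\paragraph{Bipartite Graphs}
Like \citet{BBLM22}, we keep the better half of an optimal profile.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite, then $\PoS(G,b,1/2)\le2$.
\end{theorem}
\begin{proof}
Let $B$ be the set of blue nodes of $\bm\sigma^*$. By \eqref{eq:doi}, we can name the sides $V_1,V_2$ so that $|N[B\cap V_1]|\ge\DoI(\bm\sigma^*)/2$. If $|V_1|\ge b$, put the blue agents on a subset of $V_1$ that contains $B\cap V_1$. Otherwise put all $n-b\ge n/2$ red agents in $V_2$. Either profile is a SE by Theorem~\ref{thm:ind}, and its $\DoI$ is at least $\DoI(\bm\sigma^*)/2$ by \eqref{eq:doi}.
\end{proof}

\paragraph{Almost Regular Graphs}
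We need two lemmas. The first comes from the proof of Theorem~13 of \citet{BBLM22}.

\begin{lemma}\label{lem:min}
Let $G$ be almost regular, let $\Lambda\le1/2$, and let $\bm\sigma$ minimize $\Phi$. Then $\bm\sigma$ is a SE in which no agent is segregated or one color occupies an independent set.
\end{lemma}
\begin{proof}
The profile is a SE by Lemma~\ref{lem:drop}. Suppose that $j$ is segregated, and let $i$ be any agent of the other color. Swapping them gives $s_i'=0$, so by \eqref{eq:phi} it lowers $\Phi$ by $2s_i-t\ge2s_i-1$. By minimality, $s_i=0$.
\end{proof}

The second lemma takes the place of the \textsc{$k$-Max-Cut} construction.

\begin{lemma}\label{lem:cover}
If $G$ is almost regular and $1\le b\le\alpha(G)$, then $G$ has an independent set $I$ of size $b$ with $|N[I]|\ge\frac13\min\{n,(\Delta+1)b\}$.
\end{lemma}
\begin{proof}
Among the independent sets of size $b$, choose $I$ to maximize $D=|N[I]|$, and let $U=V\setminus N[I]$. Suppose that $D<n/3$ and $D<(\Delta+1)b/3$.

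The $b$ sets $N[I]\setminus N[I\setminus\{x\}]$, for $x\in I$, are disjoint subsets of $N[I]$. So for some $x\in I$, removing $x$ from $I$ shrinks $N[I]$ by at most $D/b<(\Delta+1)/3$ nodes.

Nodes of $I$ have no neighbor in $U$, and every other node of $N[I]$ has a neighbor in $I$. So at most $(\Delta-1)D$ edges join $N[I]$ to $U$. As $|U|>2D$, some $w\in U$ has at most $(\Delta-1)/2$ neighbors in $N[I]$. Since $|N[w]|\ge\delta+1\ge\Delta$, at least $(\Delta+1)/2$ nodes of $N[w]$ lie in $U$.

Replace $x$ by $w$. The set stays independent because $w\in U$, and its closed neighborhood gains more nodes than it loses. This contradicts the choice of~$I$.
\end{proof}

\begin{theorem}\label{thm:pos}
If $G$ is almost regular and $\Lambda\le1/2$, then
\[
\PoS(G,b,\Lambda)\le\min\{\Delta+1,\;1+1/\Lambda\}.
\]
If in addition $\Lambda\ge\frac1{\delta+1}$ or $G$ is regular, then $\PoS(G,b,\Lambda)\le3$.
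\end{theorem}
\begin{proof}
Take the SE $\bm\sigma$ of Lemma~\ref{lem:min}. If no agent is segregated, the Price of Stability is $1$. Otherwise one color occupies an independent set, which has at least $b$ nodes. Then $b\le\alpha(G)$ and $\DoI(\bm\sigma)\ge b$, so \eqref{eq:opt} gives the bound $\Delta+1$.

If $\Lambda\ge\frac1{\delta+1}$ or $G$ is regular, put the blue agents on the set $I$ of Lemma~\ref{lem:cover}. This is a SE by Theorem~\ref{thm:ind}. By \eqref{eq:doi} and \eqref{eq:opt}, its $\DoI$ is at least $\DoI(\bm\sigma^*)/3$, which gives the bound $3\le1+1/\Lambda$.

In the remaining case $\Lambda<\frac1{\delta+1}$, and so $\Delta+1\le\delta+2<1+1/\Lambda$.
\end{proof}

The proof is constructive. Lemma~\ref{lem:min} only uses that no single swap lowers $\Phi$, and Lemma~\ref{lem:cover} only uses that no single replacement enlarges $N[I]$. Local search reaches such states in at most $m$ and $n$ steps, respectively. When the second search is needed, the first supplies an independent set to start from. So a SE that meets the bounds of Theorem~\ref{thm:pos} can be computed in polynomial time.

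\section{Conclusion and Future Work}

Convergence for tolerant agents rests on Observation~\ref{obs}, which is applied to one agent at a time. The argument therefore also works if each agent has her own utility function with a peak of at most $1/2$. Swaps within a color may then be profitable, but they keep the coloring and raise the total utility. Every sequence of profitable swaps on an almost regular graph thus remains finite.

We have not tried to optimize the constant $3$ in Theorem~\ref{thm:pos}, and it would be interesting to know its best value. Our arguments also do not answer the question of \citet{BBLM22} whether every graph admits a SE for $\Lambda\le1/2$, since Lemma~\ref{lem:drop} guarantees no progress once two degrees differ by more than one.

\begin{thebibliography}{9}

\bibitem[Agarwal et~al.(2021)]{A21}
A.~Agarwal, E.~Elkind, J.~Gan, A.~Igarashi, W.~Suksompong, and A.~A. Voudouris.
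Schelling games on graphs.
\emph{Artif. Intell.}, 301:103576, 2021.

\bibitem[Alimi et~al.(2026)]{Al26}
M.~Alimi, M.~de~la Haye, P.~Lenzner, \v{S}.~Schierreich, A.~Skopalik, and M.~Wunderlich.
An entropy potential for type-composition games.
arXiv:2606.14428, 2026.

\bibitem[Bilò et~al.(2020)]{BBLM20}
D.~Bilò, V.~Bilò, P.~Lenzner, and L.~Molitor.
Topological influence and locality in swap Schelling games.
In \emph{MFCS 2020}, pages 15:1--15:15, 2020. arXiv:2005.02752.

\bibitem[Bilò et~al.(2022)]{BBLM22}
D.~Bilò, V.~Bilò, P.~Lenzner, and L.~Molitor.
Tolerance is necessary for stability: Single-peaked swap Schelling games.
In \emph{IJCAI 2022}, pages 81--87, 2022. arXiv:2204.12599.

\bibitem[Chauhan et~al.(2018)]{CLM18}
A.~Chauhan, P.~Lenzner, and L.~Molitor.
Schelling segregation with strategic agents.
In \emph{SAGT 2018}, pages 137--149, 2018.

\bibitem[Echzell et~al.(2019)]{E19}
H.~Echzell, T.~Friedrich, P.~Lenzner, L.~Molitor, M.~Pappik, F.~Schöne, F.~Sommer, and D.~Stangl.
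Convergence and hardness of strategic Schelling segregation.
In \emph{WINE 2019}, pages 156--170, 2019.

\bibitem[Friedrich et~al.(2023)]{F23}
T.~Friedrich, P.~Lenzner, L.~Molitor, and L.~Seifert.
Single-peaked jump Schelling games.
arXiv:2302.12107, 2023.

\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions I.
\emph{Math. Program.}, 14:265--294, 1978.

\bibitem[Schelling(1971)]{Sch71}
T.~C. Schelling.
Dynamic models of segregation.
\emph{J. Math. Sociol.}, 1(2):143--186, 1971.

\end{thebibliography}
\end{document}
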